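# Finding Cycles in Sublinear Time by Random Depth-First Search

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czumaj, Goldreich, Ron, Seshadhri, Shapira and Sohler showed that a cycle can be found in time $\widetilde O(\mathrm{poly}(d/\epsilon)\sqrt N)$ in any $N$-vertex graph of degree at most $d$ that is $\epsilon$-far from being cycle-free. The known proofs rest on the analysis of random walks developed for testing bipartiteness. We give a short proof from first principles, in which random walks are replaced by truncated random depth-first searches. Its only probabilistic tools are linearity of expectation, Markov's inequality and the union bound. The running time is $\widetilde O(d\epsilon^{-3}\sqrt N)$, and the cycle has length $O(\epsilon^{-1}\log N)$.

We also give short proofs of their theorems on finding cycles of length at least $k$ and on finding tree minors. For a $k$-vertex tree, the query complexity drops from doubly exponential in $k$ to $(dk/\epsilon)^{O(k)}$.

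## 1 Introduction

Suppose that a bounded-degree graph cannot be turned into a forest without deleting a constant fraction of its edges. A natural way to look for a cycle is to send about $\sqrt N$ walks out of one vertex, since two of them are then likely to end at the same place. But why should those two walks enclose a cycle? After their backtracking is erased, they may be the same path. For ordinary random walks, ruling this out takes considerable work. We describe a different walk, for which it takes a few paragraphs.

### 1.1 The main results

An $N$-vertex graph of degree bound $d$ is *$\epsilon$-far* from a property if at least $\epsilon dN$ edges must be deleted before the property holds. Our main goal is a simple proof of the following theorem, which is Theorem 1.1 of [CGRSSS] with explicit bounds.

**Theorem 1.1** (cycles). *Given query access to an $N$-vertex graph of degree bound $d$ that is $\epsilon$-far from being cycle-free, one can find a simple cycle of length $O(\epsilon^{-1}\log N)$ in expected time $\widetilde O(d\epsilon^{-3}\sqrt N)$. The expected number of queries is $O(d\epsilon^{-3}\sqrt N\log N)$.*

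The dependence on $N$ is nearly optimal, since $\Omega(\sqrt N)$ queries are necessary [GR1]. We also recover the other two main theorems of [CGRSSS]. Recall that a graph is $C_k$-minor-free exactly when it has no simple cycle of length at least $k$.

**Theorem 1.2** (long cycles). *Fix $k>3$. In an $N$-vertex graph of degree bound $d$ that is $\epsilon$-far from being $C_k$-minor-free, one can find a simple cycle of length between $k$ and $d^{O(k)}\epsilon^{-1}\log N$ in expected time $\widetilde O(d^{O(k)}\epsilon^{-3}\sqrt N)$.*

**Theorem 1.3** (tree minors). *Fix a tree $T$ with $k$ vertices. In a graph of degree bound $d$ that is $\epsilon$-far from being $T$-minor-free, one can find a $T$-minor using $(dk/\epsilon)^{O(k)}$ queries in expectation. The expected time is $(d/\epsilon)^{O(k)}$, up to a factor depending only on $T$.*

The corresponding bound in [CGRSSS] is $\mathrm{poly}(d^D)$, where $D=k(16d/\epsilon)^{4k+2}$.

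### 1.2 The property testing connection

Each of our algorithms repeats independent rounds. On an $\epsilon$-far input, a round finds the forbidden structure with probability at least some known $p$. Running $\lceil 2/p\rceil$ rounds, and rejecting only when the structure is found, gives a one-sided error tester of the same complexity. Thus the testing versions of the three theorems follow as well.

### 1.3 Earlier proofs

Seshadhri [S] obtained a $\widetilde O(\sqrt N)$-time cycle finder by analyzing lazy random walks. His proof uses the decomposition lemma behind the bipartiteness tester of Goldreich and Ron [GR2], together with a classification of edges and a variance estimate inside each part. Czumaj et al. [CGRSSS] instead subdivide edges at random, prove that the resulting graph is far from bipartite, and run the tester of [GR2] on it.

Recently, Fei and Rubinfeld [FR] gave a simpler and sharper analysis of that tester. They build a solution to the Max-Cut semidefinite program from the distributions of the walks, and apply the Goemans–Williamson rounding theorem. Their analysis, combined with the reduction of [CGRSSS], is the simplest earlier route that we know. For constant $d$ and $\epsilon$ it already gives $O(\sqrt N\log N)$ queries and cycles of length $O(\log N)$. (Their bipartiteness tester makes $O(\epsilon^{-16}\sqrt N\log N)$ queries.) Kumar, Seshadhri and Stolman [KSS] handle every forbidden minor, with the weaker bound $N^{1/2+o(1)}$.

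Our proof of Theorem 1.1 needs no reduction, decomposition, mixing estimate or rounding theorem, and it invokes no earlier result.

### 1.4 Techniques

**Cycles.** Give each vertex a random cyclic order of its edges, and walk by always leaving a vertex along the edge that follows the one just used. Until it closes a cycle, this walk is a depth-first search. Fix a spanning forest for the analysis. The walk then has two useful features.

1. Its rule permutes the directed edges. Hence, from a random start, it crosses non-forest edges at rate $\Omega(\epsilon)$, whatever the graph looks like.
2. Until it closes a cycle, it backtracks only over bridges. Hence the non-forest edges it crosses are never erased, and between any two of them the path records the outcome of a fair coin toss.

After $O(\epsilon^{-1}\log N)$ steps, many walks have recorded so many coin tosses that no two of them are likely to follow the same path.

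The plan of colliding $\sqrt N$ walks comes from [GR2], and comparing the paths left after erasing backtracking comes from [S]. The walking rule is the classical one for tracing the faces of an embedded graph. Cook and McKenzie [CM] used it, with fixed orders, to decide acyclicity in logarithmic space. The first feature parallels the use of stationary non-backtracking walks by Alon, Hoory and Linial [AHL]. What is new here, to our knowledge, is the use of random orders together with the second feature.

**Long cycles.** As in [CGRSSS], we reduce to Theorem 1.1 by grouping the short cycles into small 2-connected pieces, there called spots. We define the pieces as blocks of balls, which makes their properties immediate. We replace each piece by a spanning tree rather than an auxiliary star, so the reduced graph is a subgraph of the input.

**Trees.** We keep the strategy of [CGRSSS]: search a ball, and show that a ball without the minor contains a set with a sparse cut. Their recursive search procedure is replaced by the observation that a large shallow tree contains every small tree as a minor. This is a variant of the folklore bound on the size of a tree in terms of its height and Strahler number. Standard ball growing (cf. [A]) then supplies the cut.

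### 1.5 Organization

Section 2 fixes conventions. Section 3 contains the entire proof of Theorem 1.1. Sections 4 and 5 prove Theorems 1.2 and 1.3. Section 6 removes the degree bound from Theorem 1.1, and Section 7 lists two open problems.

## 2 Preliminaries

The input is a simple graph $G=([N],E)$ of maximum degree at most $d$. A query $(v,i)\in[N]\times[d]$ returns the $i$th neighbor of $v$, or reports that there is none. Operations on vertex names have unit cost, and $\widetilde O$ hides powers of $\log N$. We may assume that $2\le d\le N$ and $1/(dN)\le\epsilon\le 1$. In particular, $\log(1/\epsilon)=O(\log N)$.

**Terminology.** Paths and cycles are simple, whereas walks need not be. An *arc* is an edge with a direction. To *sample an arc*, we query a uniformly random pair $(v,i)$. This yields each arc with probability $1/(dN)$, and otherwise yields nothing. A *bridge* is an edge that lies on no cycle. The *block* of an edge is the maximal 2-connected subgraph containing it, or the edge itself if it is a bridge.

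## 3 Testing Cycle-Freeness

Suppose that each vertex $w$ has a cyclic order of its neighbors, and let $\pi_w(x)$ be the neighbor that follows $x$. Define the *successor* of an arc by
$$(x,w)\longmapsto (w,\pi_w(x)).$$
This map is a permutation of the arcs, since each $\pi_w$ is invertible.

The *tour* from an arc $a$ is the $L$-step walk formed by $a$ and its next $L-1$ successors. In a *random tour*, the cyclic orders are uniform and independent. A random tour takes $O(dL)$ queries, since we can read and shuffle the neighbors of a vertex when it is first visited. Set
$$r=\lceil\sqrt N\rceil,\qquad q=\lceil 16r/\epsilon\rceil,\qquad b=\lceil\log_2(2q^2)\rceil,\qquad L=\lceil (b+1)/\epsilon\rceil .$$

**Algorithm 3.1** (one round of the cycle finder).

1. Sample an arc $a$. If none is obtained, end the round.
2. Take $q$ independent random tours from $a$, using fresh cyclic orders for each.
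3. Run a breadth-first search in the union of the tours, starting at their common first vertex. If there is a non-tree edge, output the cycle that it closes.

The search has depth at most $L$, so any cycle that is output has length at most $2L+1$.

For the analysis, let $G$ be $\epsilon$-far from being cycle-free, and fix a spanning tree in each of its components. Call the remaining edges *surplus*. There are at least $\epsilon dN$ of them, and each lies on a cycle that has no other surplus edge.

Call a tour *rich* if at least $b+1$ of its steps traverse surplus edges. Call an arc *good* if a random tour from it is rich with probability at least $\epsilon/2$.

**Claim 3.2** (good arcs are common). *Step 1 yields a good arc with probability at least $\epsilon/2$.*

**Proof.** Sample an arc and take a random tour from it. Let $X$ be the fraction of its steps that traverse surplus edges, with $X=0$ if no arc was obtained. For any fixed cyclic orders the successor map is a permutation, so each step of the tour equals any given arc with probability $1/(dN)$. Hence $\mathbb E[X]\ge2\epsilon$.

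Since $X\le1$, we get $\Pr[X\ge\epsilon]\ge\epsilon$. Whenever $X\ge\epsilon$, the tour is rich. Arcs that are not good account for at most $\epsilon/2$ of this probability. ∎

Call a tour *acyclic* if the edges it traverses form a tree. Its *spine* is then the path in this tree from its first vertex to its last. A walk in a tree can return to a vertex only along the edge by which it last left it. This gives the following rule.

> $(*)$ If an acyclic tour first visits $w$ by arriving from $x$, then its successive departures from $w$ go to $\pi_w(x),\pi_w^2(x),\pi_w^3(x),\dots$

**Claim 3.3** (only bridges are retraced). *An edge that an acyclic tour traverses more than once is a bridge of $G$. Consequently, every non-bridge that the tour traverses lies on its spine.*

**Proof.** Let the first two traversals of the edge be $(u,v)$ and $(v,u)$, and let $S$ be the set of vertices visited between them. Thus $v\in S$ and $u\notin S$. Root the tree of the tour at its first vertex.

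Each $w\in S$ is first visited during this excursion from $u$, arriving from its parent. To get back to $u$, the tour must step from $w$ to that parent. By $(*)$, it does so only after departing to every other neighbor of $w$ in $G$. Hence $\{u,v\}$ is the only edge of $G$ leaving $S$, so it is a bridge.

For the second assertion, an edge of the tree that is traversed exactly once separates the two ends of the tour. ∎

**Claim 3.4** (no spine is likely). *For every arc $a$ and path $P$, the probability that a random tour from $a$ is rich, is acyclic and has spine $P$ is at most $2^{-b}$.*

**Proof.** By Claim 3.3, the event is impossible unless $P$ contains $b+1$ surplus edges. Let $e_0,\dots,e_b$ be the first of these, in their order along $P$.

For each $i<b$, take the cycle whose only surplus edge is $e_i$, and follow it from $e_i$ in the direction of $P$. It avoids $e_{i+1}$, so it first parts from $P$ at some vertex $w_i$ between $e_i$ and $e_{i+1}$. This vertex has three distinct neighbors $x,y,z$: both the path and the cycle arrive from $x$, the path continues to $y$, and the cycle continues to $z$. These vertices are determined by $P$ and do not depend on the tour.

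Suppose that the event occurs. The tour first visits $w_i$ from $x$, and at some time departs from $w_i$ to $y$. It never departs to $z$, by Claim 3.3, because $\{w_i,z\}$ is a non-bridge outside $P$. So by $(*)$, when the cyclic order at $w_i$ is read starting from $x$, the vertex $y$ precedes $z$.

This condition on the order at $w_i$ has probability $1/2$. The vertices $w_0,\dots,w_{b-1}$ are distinct, so the $b$ conditions are independent. ∎

**Claim 3.5** (the birthday bound). *If $a$ is good, then with probability at least $1/2$ two of the $q$ tours are rich and end at the same vertex.*

**Proof.** Call a vertex *popular* if, with probability at least $\epsilon/(4N)$, a random tour from $a$ is rich and ends there. Since $a$ is good, a tour is rich and ends at a popular vertex with probability at least $\epsilon/4$.

Imagine taking tours indefinitely. The expected wait for $r$ tours of this kind is at most $4r/\epsilon$. If their endpoints are distinct, then each further tour is rich and ends at one of them with probability at least $r\epsilon/(4N)\ge\epsilon/(4r)$. The expected total wait for the required pair is therefore at most $8r/\epsilon\le q/2$. Markov's inequality gives the claim. ∎

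**Conclusion.** Suppose that $a$ is good. By Claim 3.4, the probability that some two rich acyclic tours share a spine is at most $\binom q2 2^{-b}\le1/4$. So with probability at least $1/4$, this does not happen and the event of Claim 3.5 does. In that case the union of the tours contains a cycle. Indeed, if it were a tree, then two rich tours with the same endpoint would be acyclic and have the same spine.

By Claim 3.2, a round thus succeeds with probability at least $\epsilon/8$. It makes $O(dqL)=O(d\epsilon^{-2}\sqrt N\log N)$ queries and takes time $\widetilde O(dqL)$. Repeating rounds until one succeeds proves Theorem 1.1. ∎

## 4 Testing $C_k$-Minor-Freeness

Call a cycle *long* if its length is at least $k$, and *short* otherwise. We construct a subgraph of $G$ that has no short cycles, and apply Theorem 1.1 to it.

For an edge $e$ of a graph $H\subseteq G$, let $B_H(e)$ be the subgraph of $H$ induced by the vertices within distance $k$, in $H$, of an endpoint of $e$. It has at most $K=d^{k+2}$ edges.

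Call $e$ *exposed* if $B_G(e)$ contains a long cycle. We can decide this, and find such a cycle, in time $d^{O(k)}$. It suffices to check, for each $k$-vertex path in $B_G(e)$, whether its ends remain connected in $B_G(e)$ when its inner vertices are deleted.

From now on, let $H$ be $G$ without its exposed edges. For an edge $e$ of $H$, define the *piece* $S(e)$ to be the block of $e$ in $B_H(e)$. No piece contains a long cycle.

**Claim 4.1** (pieces). *The distinct pieces partition the edges of $H$, and every short cycle of $H$ lies in a single piece.*

**Proof.** Any two vertices of $S(e)$ are adjacent or lie on a common cycle of $S(e)$, which must be short. So $S(e)$ has diameter less than $k$. For any edge $f$ of $S(e)$, it follows that $S(e)\subseteq B_H(f)$, and hence $S(e)\subseteq S(f)$. Then $e$ belongs to $S(f)$, and symmetry gives $S(e)=S(f)$. Finally, a short cycle through $e$ lies in $B_H(e)$, and hence in $S(e)$. ∎

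**Construction 4.2** (the reduction). Let $G'$ be the graph on $[N]$ whose edges are those of the lexicographically first spanning tree of each piece.

A query to $G'$ can be answered in time $d^{O(k)}$. By Claim 4.1, every cycle of $G'$ is a long cycle of $G$.

**Claim 4.3** (distance is preserved). *If $G$ is $\epsilon$-far from being $C_k$-minor-free and has at most $\epsilon dN/2$ exposed edges, then $G'$ is $\epsilon/(2K)$-far from being cycle-free.*

**Proof.** Let $R$ be a set of edges such that $G'-R$ is a forest. Delete from $H$ the edges of every piece that contains an edge of $R$. We show that no long cycle remains. This implies $\epsilon dN/2+K|R|\ge\epsilon dN$, as required.

Suppose that a long cycle $C$ remains, and let $S$ be the piece of one of its edges. Then $C$ has at least two vertices in $S$, but is not contained in $S$. Cutting $C$ at its vertices in $S$, we find a path that joins two distinct vertices of $S$ and uses no edge of $S$.

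Replace each edge of this path by the path between its ends in the spanning tree of its own piece. We obtain a walk in $G'-R$ that joins two distinct vertices of the spanning tree of $S$ without using any edge of that tree. This is impossible, since that tree also lies in the forest $G'-R$. ∎

**Conclusion.** In each round, sample an arc of $G$, and output a long cycle if its edge is exposed. Otherwise, run Algorithm 3.1 on $G'$ with proximity parameter $\epsilon/(2K)$.

If more than $\epsilon dN/2$ edges are exposed, the first attempt succeeds with probability at least $\epsilon$. If not, the second succeeds with probability at least $\epsilon/(16K)$, by Claim 4.3 and Section 3. A round takes time $\widetilde O(d^{O(k)}\epsilon^{-2}\sqrt N)$, and any cycle it outputs has length at most $d^{O(k)}\epsilon^{-1}\log N$. Theorem 1.2 follows. ∎

## 5 Testing Tree-Minor Freeness

A $T$-minor is given by disjoint connected *branch sets*, one for each vertex of $T$, with an edge between the sets of any two adjacent vertices. When both $T$ and the host graph have roots, the minor is *rooted* if the branch set of the root of $T$ contains the root of the host.

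**Lemma 5.1** (large shallow trees). *Let $A$ be a rooted tree with at most $\ell$ levels and at most $d$ children per vertex. If $A$ has at least $(d\ell)^{k-1}$ vertices, then it contains every rooted tree $T$ with at most $k$ vertices as a rooted minor.*

**Proof.** We use induction on $k$, the case of a one-vertex $T$ being trivial. Call a vertex of $A$ *large* if its subtree has at least $m=(d\ell)^{k-2}$ vertices. Let $v$ be a deepest large vertex, and let $Q$ be the path from the root to $v$.

Deleting $Q$ leaves at most $d\ell$ subtrees. One of them has a large root $u$, since otherwise $A$ would have at most $\ell+d\ell(m-1)<d\ell m$ vertices. By the choice of $v$, the parent of $u$ lies in $Q-v$. In particular, the subtrees of $u$ and $v$ are disjoint.

Delete an edge at the root of $T$. This leaves a tree $T_1$ with the same root, and a tree $T_2$ rooted at the other end of the edge. By induction, the subtree of $u$ has a rooted $T_1$-minor and the subtree of $v$ has a rooted $T_2$-minor. Add $Q-v$ to the branch set containing $u$. This set remains connected, contains the root of $A$, and is adjacent to $v$. ∎

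Let $R$ be the least positive integer with $(1+\epsilon/2)^R\ge(d(R+1))^{k-1}$, and let $M=(d(R+1))^{k-1}$. Then $R=O((k/\epsilon)\log(dk/\epsilon))$ and $M=(dk/\epsilon)^{O(k)}$.

**Algorithm 5.2** (one round of the tree finder).

1. Choose a vertex $s$ uniformly at random.
2. Run a breadth-first search from $s$ to depth $R$, stopping early if $M$ vertices are reached.
3. Output a $T$-minor of the subgraph induced by the vertices reached, if there is one.

Call $s$ *bad* if the subgraph induced by its ball of radius $R$ has a $T$-minor. If the search reaches $M$ vertices, then its search tree has a $T$-minor by Lemma 5.1. Otherwise, it sees the whole ball. Thus the round succeeds whenever $s$ is bad, and the ball of any other vertex has fewer than $M$ vertices.

**Claim 5.3** (bad vertices are common). *If $G$ is $\epsilon$-far from being $T$-minor-free, then at least $\epsilon N/2$ vertices are bad.*

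**Proof.** Suppose not. Isolate the bad vertices, deleting fewer than $\epsilon dN/2$ edges, and set them aside.

Take any remaining vertex $s$, and let $n_i$ be the size of its ball of radius $i$ in the remaining graph. Since $n_0=1$ and $n_R<M\le(1+\epsilon/2)^R$, some $i<R$ satisfies $n_{i+1}\le(1+\epsilon/2)n_i$. At most $d(n_{i+1}-n_i)\le\epsilon dn_i/2$ edges leave the ball of radius $i$. Delete them and set the ball aside. It has no $T$-minor, because $s$ is not bad.

Repeat until no vertex remains. In total we delete fewer than $\epsilon dN$ edges, and no component of the resulting graph has a $T$-minor. Since $T$ is connected, this contradicts the hypothesis. ∎

**Conclusion.** The expected number of rounds is at most $2/\epsilon$, and each makes at most $dM$ queries. Step 3 is an offline computation, for which we use a general minor test, as do [CGRSSS]: for every fixed $T$, one can decide in polynomial time whether a given graph has a $T$-minor [RS]. The minor itself is found by trying deletions and contractions one at a time. A round therefore takes time $\mathrm{poly}(M)$, and Theorem 1.3 follows. ∎

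## 6 The Unbounded-Degree Graph Model

Czumaj et al. also extend their cycle finder to graphs with no degree bound. In that setting, degree queries are allowed, $|E|=\Omega(N)$, and being $\epsilon$-far means that at least $2\epsilon|E|$ edges must be deleted. Our proof extends too, given a way to sample edges.

**Theorem 6.1** (cycles in general graphs). *In this model, given a graph that is $\epsilon$-far from being cycle-free, one can find a cycle of length $O(\epsilon^{-1}\log N)$ in expected time $\widetilde O(\epsilon^{-3}\sqrt N)$.*

**Proof.** At least a $2\epsilon$ fraction of the edges are surplus. The proof of Claim 3.2, applied to a uniformly random arc, shows that at least an $\epsilon/2$ fraction of the arcs are good. Claims 3.3–3.5 do not involve $d$, so only the implementation changes.

For Step 1 we use the sampler of Eden and Rosenbaum [ER], with accuracy $1/2$. It runs in expected time $\widetilde O(N/\sqrt{|E|})$ and returns an edge with probability at least $2/3$. Conditioned on this, each edge has probability at least $1/(2|E|)$. Orienting the edge at random gives a good arc with probability at least $\epsilon/6$.

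In Step 2, if a tour closes a cycle, we stop and output that cycle. Until then, by $(*)$, each cyclic order is read consecutively, starting from the neighbor by which the vertex was first reached. At the first vertex, it is read starting from the head of $a$. We may therefore reveal each order one entry at a time, by sampling the other neighbors without replacement. This takes $O(1)$ queries and $\widetilde O(1)$ time per step. ∎

## 7 Open Problems

For constant $d$ and $\epsilon$, a factor of $\log N$ separates the query bound of Theorem 1.1 from the lower bound of [GR1]. Our analysis uses only collisions between the endpoints of tours. Can collisions between their inner vertices close the gap?

The bound of Theorem 1.2 is still exponential in $k$. The question, raised in [CGRSSS], of whether $\widetilde O(\sqrt N)\cdot\mathrm{poly}(k/\epsilon)$ queries suffice is not settled by our argument.
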